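\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Poisson representations of Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{fgs}, a random set was called \emph{Poisson representable} if it is the union of a Poisson process of sets. For Ising models on $\Z^d$, $d\ge2$, and for Markov chains on regular trees, the known results all say that no such representation exists. We prove that a ferromagnetic Ising model on any locally finite graph, with any couplings, is Poisson representable if the external field satisfies $e^{2h_v}\le 2^{-\deg v}$ at every vertex. On $\Z^d$ this covers every temperature when $h\le-d\log2$. The bound is optimal: the statement becomes false if $2^{-\deg v}$ is multiplied by any constant larger than one. We also show that Markov chains on regular trees are representable for an open set of parameters, which includes the zero-field minus state at low temperature, and we find the asymptotic threshold on trees of large degree. Finally, we represent all finite-range attractive lattice gases at low activity.
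\end{abstract}

\section{Introduction}

Taking the union of many independently chosen sets is a direct way to produce a random set with positive correlations. Random interlacements and the trace of a loop soup both arise like this. Forsstr\"om, Gantert and Steif~\cite{fgs} named the construction and asked which familiar processes it can produce.

\begin{definition}
Let $V$ be countable, and identify $X\in\{0,1\}^V$ with the set $\{v\colon X_v=1\}$. A random set $X\subseteq V$ is \emph{Poisson representable} if, for some $\sigma$-finite measure $\nu$ on the non-empty subsets of $V$, it has the law of the set $X^\nu$ obtained as follows.
\begin{enumerate}
\item Sample a Poisson process of subsets of $V$ with intensity $\nu$.
\item Let $X^\nu$ be the union of the sampled sets.
\end{enumerate}
We then call $\nu$ a \emph{Poisson representation} of $X$.
\end{definition}

A basic test case is the Ising model. Let $G=(V,E)$ be a countable, locally finite simple graph, with couplings $\beta=(\beta_e)_{e\in E}$, $\beta_e\ge0$, and external field $h=(h_v)_{v\in V}$. Throughout the paper,
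\[
\gamma_e\coloneqq e^{-2\beta_e}\in(0,1],\qquad \lambda_v\coloneqq e^{2h_v}.
\]
Let $\partial B$ be the set of edges with exactly one endpoint in $B$. For finite $B,\Lambda\subseteq V$, put
\begin{equation}\label{eq:Z}
w(B)\coloneqq\prod_{v\in B}\lambda_v\prod_{e\in\partial B}\gamma_e,
\qquad Z(\Lambda)\coloneqq\sum_{B\subseteq\Lambda}w(B).
\end{equation}
The set $X^\Lambda$ of plus spins in $\Lambda$ under minus boundary conditions equals $B\subseteq\Lambda$ with probability $w(B)/Z(\Lambda)$. As $\Lambda\uparrow V$, it converges in law to the \emph{minus state} $X^{G,\beta,h}$. If $G$ is finite, this is the usual Ising model on $G$. If $G=\Z^d$ and the parameters are constant with $h\ne0$, it is the unique Gibbs state (see e.g.~\cite[Chapter~3]{fv}).

The Ising model on $\Z$ is always Poisson representable~\cite[Theorem~3.1]{fgs}. On $\Z^d$, $d\ge2$, the known results point the other way. The zero-field model is not representable for small $\beta$~\cite[Theorem~6.3]{fgs}. For $\beta>\beta_c$, neither are proper mixtures of the plus and minus states, nor is the plus state on $\Z^2$~\cite{bf}. For trees, positive results are known when the tree is finite or consists of finitely many rays joined at one vertex~\cite{ftree}. This leaves open whether an Ising model with $\beta>0$ on $\Z^d$, $d\geq 2$, or on a regular tree of degree at least three, can be Poisson representable at all. Our main result settles this, by a condition that involves neither the couplings nor the size of the graph.

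\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a countable, locally finite simple graph, let $\beta_e\ge0$ for all $e\in E$, and assume that
\begin{equation}\label{eq:condition}
e^{2h_v}\le2^{-\deg v}\qquad\text{for all }v\in V.
\end{equation}
Then $X^{G,\beta,h}$ has a Poisson representation $\nu$ supported on finite connected sets. For each finite $\Lambda$, the union of the sampled sets that are contained in $\Lambda$ has the law of $X^\Lambda$.

In particular, the Ising model on $\Z^d$ is Poisson representable for all $\beta>0$ and all $h\le-d\log2$.
\end{theorem}

On trees one can say more. Let $T_\Delta$ be the $\Delta$-regular tree. Following~\cite{fgs,ftree}, the \emph{tree-indexed Markov chain with parameters $p,r\in(0,1)$} is the stationary reversible chain with transition matrix
\begin{equation}\label{eq:chain}
\begin{pmatrix}P_{00}&P_{01}\\P_{10}&P_{11}\end{pmatrix}
=\begin{pmatrix}1-p(1-r)&p(1-r)\\pr&1-pr\end{pmatrix}.
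\end{equation}
Thus $r=P(X_v=0)$, and $p$ is the probability of resampling along an edge.

\begin{theorem}\label{thm:trees}
Let $\Delta\ge3$.
\begin{enumerate}[(i)]
\item If $p,r\ge1-3^{-\Delta}$, then the Markov chain with parameters $p,r$ is Poisson representable on every tree of maximal degree at most $\Delta$.
\item If $\beta>0$ and $2(\Delta-2)\beta\ge2h+(\Delta-1)\log3$, then $X^{T_\Delta,\beta,h}$ is Poisson representable. In particular, the zero-field minus state on $T_\Delta$ is representable for all $\beta\ge\log3$.
\end{enumerate}
\end{theorem}

On the binary tree, the chain is not representable when $r<1/2$~\cite[Theorem~6.1]{fgs}, and the authors remark in~\cite[Section~6]{fgs} that they do not believe this tree has a phase transition in $r$. By (i), it has one for each fixed $p\ge26/27$. Some restriction on $p$ is needed, since for fixed $r$ the chain is not representable when $p$ is small~\cite{ftree}.

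We next ask how far~\eqref{eq:condition} is from being necessary. For constant parameters, define
\[
\lambda_*(G,\beta)\coloneqq\sup\bigl\{\lambda>0\colon X^{G,\beta,h}\text{ is Poisson representable whenever }e^{2h}\le\lambda\bigr\}.
\]
Theorem~\ref{thm:main} says that $2^\Delta\lambda_*(G,\beta)\ge1$ if $G$ has maximal degree $\Delta$.

\begin{theorem}\label{thm:threshold}
Let $\hat\beta>0$.
\begin{enumerate}[(i)]
\item We have
\[
\lim_{\Delta\to\infty}2^\Delta\lambda_*(T_\Delta,\hat\beta/\Delta)
=2\max_{0<x<1}\;x\exp\Bigl(2\hat\beta\,\frac{1-2x}{1-x}\Bigr).
\]
For $\hat\beta=1/4$ the limit equals $1$. Hence Theorem~\ref{thm:main} fails if the right-hand side of~\eqref{eq:condition} is multiplied by any constant $C>1$.
\item For any sequence of $\Delta$-regular triangle-free graphs $G_\Delta$,
\[
\limsup_{\Delta\to\infty}2^\Delta\lambda_*(G_\Delta,\hat\beta/\Delta)\le2e^{2\hat\beta}.
\]
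\end{enumerate}
\end{theorem}

Letting $\hat\beta\to0$ in (ii) gives
\[
4^{-d}\le\inf_{\beta>0}\lambda_*(\Z^d,\beta)\le(2+o(1))\,4^{-d}\qquad(d\to\infty).
\]
So on $\Z^d$ the field $-d\log2$ is the best possible uniform bound, up to an additive error $\frac12\log2+o(1)$. We do not determine the exact constant on $\Z^d$, and we do not address the zero-field problem on $\Z^d$ posed in~\cite[Question~2]{fgs}.

Our final theorem shows that representability at low density is not special to pair interactions.

\begin{theorem}\label{thm:gas}
Let $V$ be countable, and let $\mathcal E$ be a family of non-empty finite subsets of $V$ such that each vertex lies in finitely many of them. Let $b_C\ge1$ for $C\in\mathcal E$ and $z_v>0$ for $v\in V$, and assume that
\[
2z_v\prod_{C\in\mathcal E\colon v\in C}(1+b_C)\le1\qquad\text{for all }v\in V.
\]
For finite $\Lambda$, choose $B\subseteq\Lambda$ with probability proportional to $\prod_{v\in B}z_v\prod_{C\in\mathcal E\colon C\subseteq B}b_C$. As $\Lambda\uparrow V$, these random sets converge in law to a Poisson representable process.
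\end{theorem}

Section~\ref{sec:background} explains where the method comes from and sets up the notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:trees} in Section~\ref{sec:trees}, Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold} and Theorem~\ref{thm:gas} in Section~\ref{sec:gas}. The algebraic and asymptotic lemmas that these proofs rely on are proved in Section~\ref{sec:technical}.

\section{Background and notation}\label{sec:background}

\subsection{Color representations and formal solutions}

Our strategy comes from Forsstr\"om's study~\cite{fcolor} of a different problem: whether an Ising model can be obtained by coloring the blocks of a random partition independently. There, a representation is viewed as a non-negative solution of a linear system. Existence is proved by taking an explicit signed solution, a \emph{formal solution}, given by M\"obius inversion, and showing that a strong field makes it non-negative. Non-existence is proved by computing the asymptotic signs of formal solutions on a subsystem. We follow both halves of this plan. For Poisson representations, the formal solution is unique and was written down in~\cite[Lemma~2.12]{fgs}.

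The existence proof in~\cite{fcolor} compares leading terms as $h\to\infty$ on a fixed complete graph. Such a comparison gives a threshold that depends on the number of vertices, whereas on $\Z^d$ one field strength has to work for infinitely many alternating sums. We replace the comparison by a quadratic inequality between set functions, introduced in Section~\ref{sec:classes}, which is preserved when a vertex is added to the graph. To add a vertex we use the telescoping product behind Weitz's self-avoiding walk tree~\cite{weitz}, with a modification for strong couplings. A sign theorem in a similar spirit, for the Taylor coefficients of $\log Z$ in repulsive lattice gases, is treated by Scott and Sokal~\cite{ss}.

\subsection{General notation}

For a finite set $I$, let $\cA_I$ be the algebra of real functions on the subsets of $I$, with pointwise operations. For $i\in I$, the \emph{variable} $\eps_i\in\cA_I$ is defined by $\eps_i(A)=1$ if $i\in A$ and $\eps_i(A)=0$ otherwise. Put $\eps_K\coloneqq\prod_{i\in K}\eps_i$. By M\"obius inversion, each $F\in\cA_I$ has a unique expansion
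\[
F=\sum_{K\subseteq I}\hat F(K)\,\eps_K,\qquad \hat F(K)=\sum_{A\subseteq K}(-1)^{|K\setminus A|}F(A).
\]
We call $[F]\coloneqq\hat F(I)$ the \emph{top coefficient} of $F$. If $I\subseteq I'$, we regard $F$ as the element of $\cA_{I'}$ with the same expansion.

We write $F\succeq0$ if all the coefficients $\hat F(K)$ are non-negative, and $F\preceq F'$ if $F'-F\succeq0$. Since $\eps_K\eps_L=\eps_{K\cup L}$, the set of $F\succeq0$ is closed under sums and products. It is also closed under pointwise limits. The relation $F\succeq0$ implies $F\ge0$ pointwise, but is much stronger.

\subsection{The associated linear system}

For any intensity $\nu$ and any finite set $D$,
\begin{equation}\label{eq:void}
-\log P(X^\nu\cap D=\emptyset)=\nu\bigl(\{K\colon K\cap D\ne\emptyset\}\bigr),
\end{equation}
and these probabilities determine the law of $X^\nu$. Given the left-hand side, \eqref{eq:void} is a linear system for $\nu$. For the Ising model, its formal solution is
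\begin{equation}\label{eq:formal}
\nu(K)\coloneqq\sum_{A\subseteq K}(-1)^{|K\setminus A|}\log Z(A),\qquad K\subseteq V\text{ finite and non-empty}.
\end{equation}
The next lemma makes this precise. It is essentially contained in~\cite[Section~2]{fgs}.

\begin{lemma}\label{lem:criterion}
\begin{enumerate}[(i)]
\item Let $X$ be a random subset of a finite set $I$ with $P(X=\emptyset)>0$, and let $Y(A)\coloneqq P(X\subseteq A)/P(X=\emptyset)$. If $\log Y\succeq0$, then the coefficients of $\log Y$ form a Poisson representation of $X$.
\item If $\nu$ in~\eqref{eq:formal} is non-negative, then all the conclusions of Theorem~\ref{thm:main} hold with this $\nu$.
\item If $\nu(K)<0$ for some $K$, then no Gibbs state with parameters $\beta,h$ is Poisson representable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $Y(\emptyset)=1$, the expansion of $\log Y$ has no constant term. Moreover, $-\log P(X\cap D=\emptyset)=\log Y(I)-\log Y(I\setminus D)$ is the sum of the coefficients of $\log Y$ over the sets that meet $D$. This is~\eqref{eq:void}.

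(ii) For $X=X^\Lambda$ we have $Y=Z$ on the subsets of $\Lambda$. By (i), $X^\Lambda$ has the law of the union of the sampled sets contained in $\Lambda$. These unions increase to $X^\nu$ as $\Lambda\uparrow V$. If $K$ splits into non-empty sets $K_1,K_2$ with no edge between them, then $\log Z(A)=\log Z(A\cap K_1)+\log Z(A\cap K_2)$ for $A\subseteq K$, so $\nu(K)=0$.

(iii) Suppose that a Gibbs state $X$ has a representation $\nu'$. Let $N$ be the set of vertices outside $K$ that have a neighbor in $K$. The event $X\cap(N\cup K)=\emptyset$ has positive probability. By the Markov property and~\eqref{eq:void}, for $A\subseteq K$,
\[
\log Z(A)=\log\frac{P\bigl(X\cap(N\cup(K\setminus A))=\emptyset\bigr)}{P\bigl(X\cap(N\cup K)=\emptyset\bigr)}
=\nu'\bigl(\{S\colon S\cap N=\emptyset,\ \emptyset\ne S\cap K\subseteq A\}\bigr).
\]
M\"obius inversion gives $\nu(K)=\nu'(\{S\colon S\cap N=\emptyset,\ K\subseteq S\})\ge0$.
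\end{proof}

\subsection{Set functions that dominate their squares}\label{sec:classes}

For $a\ge0$, define
\[
\cC(a)\coloneqq\{F\colon F\succeq0\text{ and }F^2\preceq aF\}.
\]
These classes increase with $a$. A constant $s\ge0$ lies in $\cC(s)$, and each variable lies in $\cC(1)$. Lemma~\ref{lem:rules} establishes the following rules, for $F\in\cC(a)$, $F'\in\cC(a')$ and constants $s\ge0$:
\begin{align}
FF'&\in\cC(aa'),\tag{R1}\label{R1}\\
s+F&\in\cC(2s+a),\tag{R2}\label{R2}\\
\frac{F}{1+sF}&\in\cC\Bigl(\frac a{1-sa}\Bigr)\quad\text{if }sa<1,\tag{R3}\label{R3}\\
\log(1+F)&\succeq0\quad\text{if }a\le1.\tag{R4}\label{R4}
\end{align}
The base $2$ in~\eqref{eq:condition} comes from the factor $2$ in~\eqref{R2}.

\section{Poisson representations for strong external fields}\label{sec:main}

To prove Theorem~\ref{thm:main} by induction, we let the activities themselves be set functions. Let $H$ be a finite simple graph with vertex set $U$ and edge weights $\gamma_e\in(0,1]$. For $a=(a_u)_{u\in U}$ with $a_u\in\cA_I$ and $a_u\succeq0$, define
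\[
Z_H(a)\coloneqq\sum_{B\subseteq U}\prod_{u\in B}a_u\prod_{e\in\partial_HB}\gamma_e\in\cA_I,
\]
where $\partial_H$ is the edge boundary in $H$. Given $v\in U$, we separate the terms with $v\notin B$ from those with $v\in B$ and write
\[
Z_H(a)=Z^0_{H,v}(a)+a_vZ^1_{H,v}(a),\qquad M_{H,v}(a)\coloneqq\frac{Z^1_{H,v}(a)}{Z^0_{H,v}(a)}.
\]
None of $Z^0_{H,v}$, $Z^1_{H,v}$ and $M_{H,v}$ depends on $a_v$. The quotient is well defined because $Z^0_{H,v}(a)\ge1$ pointwise.

\begin{proposition}\label{prop:key}
If $a_u\in\cC(2^{-\deg_Hu})$ for all $u\ne v$, then $M_{H,v}(a)\in\cC(2^{\deg_Hv})$.
\end{proposition}

\begin{proof}
We use induction on $|U|$, proving the statement for all index sets $I$ at once. Let $u_1,\dots,u_k$ be the neighbors of $v$, and let $\gamma_i$ be the weight of the edge $vu_i$. If $k=0$, then $M_{H,v}(a)=1\in\cC(1)$. This covers the case $|U|=1$.

\emph{Step 1: removing $v$.} Let $H'\coloneqq H-v$. For $s=(s_1,\dots,s_k)$, let $a^s$ be obtained from $(a_u)_{u\ne v}$ by replacing each $a_{u_i}$ with $s_ia_{u_i}$, and put $W(s)\coloneqq Z_{H'}(a^s)$. This expression is affine in each $s_i$. If $v\notin B$, the edge $vu_i$ lies in $\partial_HB$ exactly when $u_i\in B$. If $v\in B$, it does so exactly when $u_i\notin B$. Hence
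\begin{equation}\label{eq:W}
Z^0_{H,v}(a)=W(\gamma_1,\dots,\gamma_k),\qquad
Z^1_{H,v}(a)=\gamma_1\cdots\gamma_k\,W(1/\gamma_1,\dots,1/\gamma_k).
\end{equation}
Each $u_i$ loses one neighbor in $H'$. So by~\eqref{R1},
\begin{equation}\label{eq:admissible}
s_1,\dots,s_k\in\cC(2)\quad\Longrightarrow\quad a^s_u\in\cC(2^{-\deg_{H'}u})\text{ for all }u\in U\setminus\{v\}.
\end{equation}

\emph{Step 2: telescoping.} Let $S\coloneqq\{i\colon\gamma_i<1/2\}$. For $i\in S$, the constant $1/\gamma_i$ is too large for~\eqref{eq:admissible}. For each such $i$ we add a new element to $I$, and let $\xi_i$ be the corresponding variable. Define
\[
s_i^*\coloneqq\begin{cases}1/\gamma_i&\text{if }i\notin S,\\ \gamma_i+2(1-\gamma_i)\xi_i&\text{if }i\in S.\end{cases}
\]
Both $\gamma_i$ and $s_i^*$ lie in $\cC(2)$; for $i\in S$ this uses~\eqref{R2}. For $0\le i\le k$, let $s^{(i)}\coloneqq(s_1^*,\dots,s_i^*,\gamma_{i+1},\dots,\gamma_k)$. For $i\geq 1$, let
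\[
R_i\coloneqq a_{u_i}M_{H',u_i}\bigl(a^{s^{(i)}}\bigr),\qquad Q_i\coloneqq\frac{R_i}{1+\gamma_iR_i}.
\]
By~\eqref{eq:admissible} and the induction hypothesis, the second factor of $R_i$ lies in $\cC(2^{\deg_Hu_i-1})$. Therefore~\eqref{R1} and~\eqref{R3} give
\[
R_i\in\cC(1/2),\qquad Q_i\in\cC\Bigl(\frac1{2-\gamma_i}\Bigr).
\]
The vectors $a^{s^{(i-1)}}$ and $a^{s^{(i)}}$ differ only at $u_i$, so
\[
\frac{W(s^{(i)})}{W(s^{(i-1)})}=\frac{1+s_i^*R_i}{1+\gamma_iR_i}=1+(s_i^*-\gamma_i)Q_i.
\]
Multiplying these identities, we obtain
\begin{equation}\label{eq:F}
\begin{split}
F&\coloneqq\Bigl(\prod_{i\notin S}\gamma_i\Bigr)\frac{W(s_1^*,\dots,s_k^*)}{W(\gamma_1,\dots,\gamma_k)}\\
&\phantom{:}=\prod_{i\notin S}\bigl(\gamma_i+(1-\gamma_i^2)Q_i\bigr)\prod_{i\in S}\bigl(1+2(1-\gamma_i)\xi_iQ_i\bigr).
\end{split}
\end{equation}
We apply~\eqref{R1} and~\eqref{R2} to each factor. For $i\notin S$, the factor lies in $\cC(2)$, because $(1+\gamma_i)/(2-\gamma_i)\le2$ and so
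\[
2\gamma_i+\frac{1-\gamma_i^2}{2-\gamma_i}\le2\gamma_i+2(1-\gamma_i)=2.
\]
For $i\in S$, it lies in $\cC(\kappa_i)$, where
\[
\kappa_i\coloneqq2+\frac{2(1-\gamma_i)}{2-\gamma_i}=\frac{2(3-2\gamma_i)}{2-\gamma_i}.
\]
Thus $F\in\cC\bigl(2^{k-|S|}\prod_{i\in S}\kappa_i\bigr)$.

\emph{Step 3: eliminating the new variables.} Fix $i\in S$ and let $\theta_i\coloneqq(1+\gamma_i)/2\ge\gamma_i$. Suppose that $f(s)=f_0+(s-\gamma_i)f_1$ is affine in $s$, with coefficients that do not involve $\xi_i$. Then
\[
f(s_i^*)=f_0+\xi_i\cdot2(1-\gamma_i)f_1,\qquad
\gamma_if(1/\gamma_i)=\gamma_if_0+\theta_i\cdot2(1-\gamma_i)f_1.
\]
By Lemma~\ref{lem:eliminate}, if $f(s_i^*)\in\cC(b)$, then $\gamma_if(1/\gamma_i)\in\cC(\theta_ib)$.

The denominator in~\eqref{eq:F} involves none of the $\xi_i$, and the numerator is affine in each argument. We can therefore apply this observation for one $i\in S$ after another. Each time, $s_i^*$ is replaced by $1/\gamma_i$ and the whole expression is multiplied by $\gamma_i$. By~\eqref{eq:W}, the end result is $M_{H,v}(a)$. Hence
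\[
M_{H,v}(a)\in\cC\Bigl(2^{k-|S|}\prod_{i\in S}\theta_i\kappa_i\Bigr).
\]
Finally, since $\gamma_i<1/2$ for $i\in S$,
\[
\theta_i\kappa_i=\frac{(1+\gamma_i)(3-2\gamma_i)}{2-\gamma_i}=2-\frac{(1-\gamma_i)(1-2\gamma_i)}{2-\gamma_i}\le2.
\]
So $M_{H,v}(a)\in\cC(2^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:logpositive}
a_u\in\cC(2^{-\deg_Hu})\text{ for all }u\in U\quad\Longrightarrow\quad\log Z_H(a)\succeq0.
\end{equation}
This is trivial if $U$ is empty. Otherwise, pick $v\in U$ and write
\[
\log Z_H(a)=\log Z^0_{H,v}(a)+\log\bigl(1+a_vM_{H,v}(a)\bigr).
\]
By~\eqref{eq:W}, \eqref{eq:admissible} and induction on $|U|$, the first term is $\succeq0$. By Proposition~\ref{prop:key} and~\eqref{R1}, we have $a_vM_{H,v}(a)\in\cC(1)$, so the second term is $\succeq0$ by~\eqref{R4}. This proves~\eqref{eq:logpositive}.

Now let $K\subseteq V$ be finite and non-empty, let $H$ be the subgraph of $G$ induced by $K$, and set
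\[
a_v\coloneqq\lambda_v\eps_v\prod_{e\in\partial K\colon v\in e}\gamma_e\in\cA_K,\qquad v\in K.
\]
By~\eqref{eq:condition}, $a_v\in\cC(\lambda_v)\subseteq\cC(2^{-\deg_Hv})$. The value of $Z_H(a)$ at $A\subseteq K$ is $Z(A)$, as defined in~\eqref{eq:Z}. Hence $\nu(K)=[\log Z_H(a)]\ge0$, and Lemma~\ref{lem:criterion}(ii) completes the proof.
\end{proof}

\begin{remark}
The assumption $\beta_e\ge0$ cannot be dropped, however strong the field is. For an edge $e=uv$,
\[
Z(\{u,v\})-Z(\{u\})Z(\{v\})=w(\{u\})w(\{v\})(\gamma_e^{-2}-1),
\]
so $\nu(\{u,v\})$ has the sign of $\beta_e$.
\end{remark}

\section{Poisson representations on trees}\label{sec:trees}

On a tree, the neighbors of a vertex do not interact once the vertex is removed, and no telescoping is needed. Consider $T_\Delta$ with constant parameters $\gamma$ and $\lambda$. Fix a root $o$ and a finite set $K$. Define elements of $\cA_K$ by $R_v\coloneqq0$ for $v\notin K$, and
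\begin{equation}\label{eq:recursion}
R_v\coloneqq\lambda\eps_v\prod_{u\text{ child of }v}m_u\quad(v\in K),\qquad
m_u\coloneqq\frac{\gamma+R_u}{1+\gamma R_u}=\gamma+(1-\gamma^2)\frac{R_u}{1+\gamma R_u}.
\end{equation}
We claim that, as functions on the subsets of $K$,
\begin{equation}\label{eq:treeZ}
Z=(1+R_o)\prod_{v\in K\setminus\{o\}}(1+\gamma R_v).
\end{equation}
To see this, let $v\ne o$. Let $Z_v^i$ be the partition function of $v$ and its descendants, including the edge from $v$ to its parent, when the parent is in state $i\in\{0,1\}$. If this subtree does not meet $K$, then $Z_v^0=1$ and $Z_v^1=\gamma$. Summing over the state of $v$ and working towards the root gives
\[
Z_v^0=(1+\gamma R_v)\prod_uZ_u^0,\qquad Z_v^1=(\gamma+R_v)\prod_uZ_u^0,
\]
where $u$ ranges over the children of $v$. At the root, the same computation gives $Z=(1+R_o)\prod_uZ_u^0$, and~\eqref{eq:treeZ} follows.

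\begin{lemma}\label{lem:tree}
If there is $a\in(0,1/\gamma)$ such that
\[
\lambda\Bigl(2\gamma+\frac{(1-\gamma^2)a}{1-\gamma a}\Bigr)^{\Delta-1}\le a,
\]
then $X^{T_\Delta,\beta,h}$ is Poisson representable.
\end{lemma}

\begin{proof}
Given $K$, choose $o\notin K$. Then $R_o=0$, and every vertex of $K$ has $\Delta-1$ children. Let $b$ be the expression in parentheses. If $R_u\in\cC(a)$, then $m_u\in\cC(b)$ by \eqref{R1}--\eqref{R3}. If this holds for all children of $v$, then $R_v\in\cC(\lambda b^{\Delta-1})\subseteq\cC(a)$. By induction, $R_v\in\cC(a)$ for all $v$, and so $\gamma R_v\in\cC(1)$. Now~\eqref{eq:treeZ} and~\eqref{R4} give $\nu(K)\ge0$, and Lemma~\ref{lem:criterion}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
For (ii), take $a=\gamma$ in Lemma~\ref{lem:tree}. The condition becomes $\lambda(3\gamma)^{\Delta-1}\le\gamma$, which is the stated inequality.

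For (i), we use~\cite[Lemma~2.14(c)]{fgs}: a process is Poisson representable if its restrictions to an increasing sequence of sets exhausting $V$ are. It thus suffices to treat a finite subtree with vertex set $K$. By reversibility we may root it at a leaf $o$, so that every vertex has at most $\Delta-1$ children in $K$. Let $g\coloneqq P_{01}/P_{00}$, and define recursively
\[
N_v\coloneqq\eps_v\prod_{u\in K\text{ child of }v}n_u,\qquad
n_u\coloneqq\frac{P_{10}+P_{11}N_u}{P_{00}+P_{01}N_u}=\frac{P_{10}}{P_{00}}+\frac{1-p}{P_{00}^2}\cdot\frac{N_u}{1+gN_u}.
\]
The last equality holds because the matrix~\eqref{eq:chain} has determinant $1-p$.

Let $L_v^i(A)$ be the probability that all the ones among $v$ and its descendants in $K$ lie in $A$, given that the parent of $v$ is in state $i$. By induction, $L_v^i=(P_{i0}+P_{i1}N_v)\prod_uL_u^0$, where $u$ ranges over the children of $v$ in $K$. At the root, the same holds with $(r,1-r)$ in place of $(P_{i0},P_{i1})$. Since $N_v(\emptyset)=0$, the function $Y$ in Lemma~\ref{lem:criterion}(i) is
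\begin{equation}\label{eq:Y}
Y=\Bigl(1+\frac{1-r}rN_o\Bigr)\prod_{v\in K\setminus\{o\}}(1+gN_v).
\end{equation}

Put $D\coloneqq3^{\Delta-1}$. The assumptions imply that $r\geq 26/27$ and $P_{00}\ge26/27$, and that $1-p$, $1-r$ and $P_{01}$ are all at most $1/(3D)$. Consequently,
\[
gD\le\frac12,\qquad\frac{1-r}rD\le\frac12,\qquad\frac{1-p}{P_{00}^2}\cdot2D\le1.
\]
Also $P_{10}\le P_{00}$. If $N_u\in\cC(D)$, then $N_u/(1+gN_u)\in\cC(2D)$ by~\eqref{R3}, and hence $n_u\in\cC(3)$ by~\eqref{R1} and~\eqref{R2}. By induction from the leaves, $N_v\in\cC(D)$ for all $v\in K$. Applying~\eqref{R4} to each factor in~\eqref{eq:Y} gives $\log Y\succeq0$.
\end{proof}

\section{Poisson representations for large degree}\label{sec:threshold}

In this section we fix $\alpha,\hat\beta>0$, set
\begin{equation}\label{eq:scaling}
\lambda=\alpha2^{1-\Delta},\qquad\gamma=e^{-2\hat\beta/\Delta},
\end{equation}
and let $\Delta\to\infty$. Define
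\[
\varphi(x)\coloneqq\exp\Bigl(2\hat\beta\,\frac{2x-1}{1-x}\Bigr)\quad(0\le x<1),\qquad
\alpha_c\coloneqq\max_{0<x<1}\frac x{\varphi(x)}.
\]
The function $\varphi$ is strictly increasing. Since $\gamma=1-2\hat\beta/\Delta+O(\Delta^{-2})$,
\begin{equation}\label{eq:limit}
\eta_\Delta\to\frac x{1-x}\quad\Longrightarrow\quad\lambda\bigl(2\gamma+(1-\gamma^2)\eta_\Delta\bigr)^{\Delta-1}\to\alpha\varphi(x).
\end{equation}

To find negative values of $\nu$, we follow top coefficients through the recursion~\eqref{eq:recursion}. Consider a sequence, indexed by $\Delta$, of pointwise non-negative functions $R\in\cA_I$, where $I\ne\emptyset$ may depend on $\Delta$. We say that it has \emph{type $x$} if $\max R\to0$, if $[R]>0$ for large $\Delta$, and if
\[
\frac{[R^2]}{[R]}\to x,\qquad\sum_{\ell\ge3}2^\ell\,\frac{|[R^\ell]|}{[R]}\to0.
\]
Lemma~\ref{lem:type} describes how the type changes in one step of the recursion.

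\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose first that $\alpha<\alpha_c$, and choose $x\in(0,1)$ with $\alpha\varphi(x)<x$. By~\eqref{eq:limit}, the condition of Lemma~\ref{lem:tree} holds with $a=x$ when $\Delta$ is large. It then also holds for every smaller $\lambda$. Hence $\liminf2^\Delta\lambda_*(T_\Delta,\hat\beta/\Delta)\ge2\alpha_c$.

For the upper bounds, let $x_0\coloneqq0$, and let $x_{j+1}\coloneqq\alpha\varphi(x_j)$ as long as $x_j<1$. Assume that
\begin{equation}\label{eq:escape}
x_0,\dots,x_{n-1}<1<x_n,
\end{equation}
and let $B_n$ be the ball of radius $n$ around $o$ in $T_\Delta$. We apply~\eqref{eq:recursion} with $K=B_n$, and regard $R_v$ as a function of the variables of $v$ and its descendants in $B_n$.

At distance $n$ from $o$, we have $R_v=\lambda\gamma^{\Delta-1}\eps_v$, which has type $0$. By Lemma~\ref{lem:type}(ii), $R_v$ has type $x_j$ at distance $n-j$ for each $j<n$. The root has $\Delta$ children, so $R_o$ has type $2x_n$. Only the first factor in~\eqref{eq:treeZ} involves $\eps_o$. Therefore, by Lemma~\ref{lem:type}(i),
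\[
\nu(B_n)=[\log(1+R_o)]=[R_o]\bigl(1-x_n+o(1)\bigr)<0
\]
for large $\Delta$. By Lemma~\ref{lem:criterion}(iii), the model with parameters~\eqref{eq:scaling} is then not representable, so $2^\Delta\lambda_*\le2\alpha$.

If $\alpha>e^{2\hat\beta}$, then $x_1=\alpha e^{-2\hat\beta}>1$, and~\eqref{eq:escape} holds with $n=1$. In a $\Delta$-regular triangle-free graph, the function $Z$ on the subsets of a ball of radius one is the same as in $T_\Delta$. This proves (ii).

If $\alpha>\alpha_c$, then $x_1>0$ and $x_{j+1}\ge(\alpha/\alpha_c)x_j$, so the sequence eventually reaches $[1,\infty)$. For each $n\ge1$, the number $x_n$ is strictly increasing in $\alpha$ where it is defined, so it equals $1$ for at most one $\alpha$. Thus~\eqref{eq:escape} holds for some $n$, for all but countably many $\alpha>\alpha_c$. It follows that $\limsup2^\Delta\lambda_*(T_\Delta,\hat\beta/\Delta)\le2\alpha_c$, which proves the formula in (i).

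Finally, let $\hat\beta=1/4$ and $y\coloneqq2x-1$. Then
\[
\varphi(x)=e^{y/(1-y)}\ge\frac1{1-y}\ge1+y=2x,
\]
with equality at $x=1/2$. Hence $2\alpha_c=1$.
\end{proof}

\begin{remark}
The obstruction in (ii) is a star, as in~\cite[Section~6]{fgs}. Stars alone only show that the constant in~\eqref{eq:condition} cannot exceed $2$. To reach the constant $1$, the proof uses balls whose radius tends to infinity as $\alpha\downarrow\alpha_c$.
\end{remark}

\section{Poisson representations of attractive lattice gases}\label{sec:gas}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
By a \emph{system} $\mathcal S$ we mean the following data: a finite set $U$, activities $a_v\in\cC(z_v)$ for $v\in U$, and a finite indexed family of pairs $(C_j,b_j)$ with $\emptyset\ne C_j\subseteq U$ and $b_j\ge1$. We require that $2z_v\prod_{j\colon v\in C_j}(1+b_j)\le1$ for all $v\in U$. The weight of $B\subseteq U$ is $\prod_{v\in B}a_v\prod_{j\colon C_j\subseteq B}b_j$, and $Z_{\mathcal S}$ denotes the sum of all the weights.

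For $v\in U$, we define two systems on $U\setminus\{v\}$. In $\mathcal S_v^0$, we discard the sets that contain $v$. In $\mathcal S_v^1$, we remove $v$ from each set and discard the sets that become empty. Then
\[
Z_{\mathcal S}=Z_{\mathcal S_v^0}(1+R_{\mathcal S,v}),\qquad
R_{\mathcal S,v}\coloneqq a_v\,\frac{Z_{\mathcal S_v^1}}{Z_{\mathcal S_v^0}}\prod_{j\colon C_j=\{v\}}b_j.
\]
We show by induction on $|U|$ that $R_{\mathcal S,v}\in\cC(1/2)$.

Let $\mathcal T$ be a system with fewer than $|U|$ vertices. Let $\rho_{\mathcal T}(D)$ be the total weight of the sets containing $D$, divided by $Z_{\mathcal T}$. Then $\rho_{\mathcal T}(\emptyset)=1$, and for $u\in D$,
\[
\rho_{\mathcal T}(D)=\frac{R_{\mathcal T,u}}{1+R_{\mathcal T,u}}\;\rho_{\mathcal T_u^1}(D\setminus\{u\}).
\]
The first factor lies in $\cC(1)$, by the induction hypothesis and~\eqref{R3}. Iterating, we get $\rho_{\mathcal T}(D)\in\cC(1)$ for all $D$.

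Now pass from $\mathcal S_v^0$ to $\mathcal S_v^1$ by adding the pairs $(C_j\setminus\{v\},b_j)$ with $\{v\}\subsetneq C_j$, one at a time. Each intermediate stage $\mathcal T$ is a system on $U\setminus\{v\}$. Adding the $j$th pair multiplies its partition function by $1+(b_j-1)\rho_{\mathcal T}(C_j\setminus\{v\})$, which lies in $\cC(1+b_j)$ by~\eqref{R1} and~\eqref{R2}. The constant $b_j$ also lies in $\cC(1+b_j)$. Hence
\[
R_{\mathcal S,v}\in\cC\Bigl(z_v\prod_{j\colon v\in C_j}(1+b_j)\Bigr)\subseteq\cC(1/2),
\]
which completes the induction.

Removing the vertices one at a time and using~\eqref{R4}, we get $\log Z_{\mathcal S}\succeq0$ for every system. Take $U=\Lambda$, the sets $C\in\mathcal E$ contained in $\Lambda$, and $a_v=z_v\eps_v$. By Lemma~\ref{lem:criterion}(i), the random set in $\Lambda$ is represented by the coefficients of $\log Z_{\mathcal S}$. The coefficient of a set $K\subseteq\Lambda$ does not depend on $\Lambda$. So we may let $\Lambda\uparrow V$, as in the proof of Lemma~\ref{lem:criterion}(ii).
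\end{proof}

\section{Technical lemmas}\label{sec:technical}

\begin{lemma}\label{lem:rules}
The rules \eqref{R1}--\eqref{R4} hold.
\end{lemma}

\begin{proof}
For~\eqref{R1}, note that $F^2F'^2\preceq aFF'^2\preceq aa'FF'$. For~\eqref{R2},
\[
(s+F)^2\preceq s^2+(2s+a)F\preceq(2s+a)(s+F).
\]
For the other two rules, observe that $F\in\cC(a)$ implies $0\le F\le a$ pointwise, and $F^{\ell+1}\preceq aF^\ell$ for all $\ell\ge1$. If $a\le1$, then
\[
\log(1+F)=\sum_{\ell\text{ odd}}\Bigl(\frac{F^\ell}\ell-\frac{F^{\ell+1}}{\ell+1}\Bigr)
\]
converges pointwise and each term is $\succeq0$. This gives~\eqref{R4}.

Rule~\eqref{R3} is trivial for $s=0$. For $s>0$, we replace $F$ by $sF$ and use~\eqref{R1} to reduce to the case $s=1$, $a<1$. Let $Q\coloneqq F/(1+F)$ and $\eta\coloneqq a/(1-a)$. Then $Q=\sum_{\ell\text{ odd}}(F^\ell-F^{\ell+1})\succeq0$, and
\[
\eta Q-Q^2=\sum_{\ell\text{ odd}}\bigl((\eta+\ell-1)F^\ell-(\eta+\ell)F^{\ell+1}\bigr).
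\]
Each term of this sum is $\succeq0$, since $(\eta+\ell-1)-a(\eta+\ell)=(1-a)(\ell-1)\ge0$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $F_0,F_1\in\cA_I$, and let $\xi$ be a variable whose index is not in $I$. If $F_0+\xi F_1\in\cC(b)$ and $0\le\gamma\le\theta$, then $\gamma F_0+\theta F_1\in\cC(\theta b)$.
\end{lemma}

\begin{proof}
We have $(F_0+\xi F_1)^2=F_0^2+\xi(2F_0F_1+F_1^2)$. Comparing the terms with and without $\xi$, the hypothesis says that
\[
F_0\succeq0,\qquad F_1\succeq0,\qquad F_0^2\preceq bF_0,\qquad2F_0F_1+F_1^2\preceq bF_1.
\]
Hence $\gamma F_0+\theta F_1\succeq0$, and
\[
(\gamma F_0+\theta F_1)^2\preceq\gamma\theta F_0^2+\theta^2(2F_0F_1+F_1^2)\preceq\theta b\,(\gamma F_0+\theta F_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:type}
Assume~\eqref{eq:scaling}, and let $R$ have type $x$.
\begin{enumerate}[(i)]
\item We have $[\log(1+R)]/[R]\to1-x/2$.
\item Suppose that $x<1$. Let $m_1,\dots,m_q$ be copies of $m\coloneqq(\gamma+R)/(1+\gamma R)$ in disjoint sets of variables, and let $\eps$ be one further variable. Then $R'\coloneqq\lambda\eps m_1\cdots m_q$ has type $\alpha\varphi(x)$ if $q=\Delta-1$, and type $2\alpha\varphi(x)$ if $q=\Delta$.
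\end{enumerate}
\end{lemma}

\begin{proof}
Since $\max R\to0$, the power series used below converge pointwise for large $\Delta$, and top coefficients can be taken term by term. Part (i) follows at once from the series for the logarithm.

For (ii), put $Q\coloneqq R/(1+\gamma R)$ and $c\coloneqq1-\gamma^2\le4\hat\beta/\Delta$, so that $m=\gamma+cQ$. For $k\ge1$,
\[
Q^k=\sum_{\ell\ge k}\binom{\ell-1}{k-1}(-\gamma)^{\ell-k}R^\ell.
\]
As $\sum_k\binom{\ell-1}{k-1}=2^{\ell-1}$, the definition of type gives
\[
\frac{[Q]}{[R]}\to1-x,\qquad\frac{[Q^2]}{[R]}\to x,\qquad\sum_{k\ge3}\frac{|[Q^k]|}{[R]}\to0.
\]
Thus $[Q]>0$ for large $\Delta$, and $[Q^2]/[Q]\to x/(1-x)$. Moreover, there is a constant $A\ge1$ such that $|[Q^k]|\le A^{k-1}[Q]$ for all $k\ge1$ and all large $\Delta$.

Constants have top coefficient zero. So the binomial theorem gives $[m]=c[Q]>0$ and
\[
\frac{[m^2]}{[m]}=2\gamma+c\,\frac{[Q^2]}{[Q]},\qquad
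\frac{|[m^\ell]|}{[m]}\le\sum_{k=1}^\ell\binom\ell k(cA)^{k-1}\le\ell(1+cA)^{\ell-1}.
\]
Top coefficients multiply over disjoint sets of variables, so $[R'^\ell]=\lambda^\ell[m^\ell]^q$. In particular $[R']>0$, and by~\eqref{eq:limit} the ratio $[R'^2]/[R']$ has the stated limit. For $\ell\ge3$ we have $\ell2^{1-\ell}\le(3/4)^{\ell-2}$, and hence
\[
\frac{|[R'^\ell]|}{[R']}\le\lambda^{\ell-1}\ell^\Delta(1+cA)^{\Delta(\ell-1)}
\le\bigl(2\alpha e^{4\hat\beta A}\bigr)^{\ell-1}(3/4)^{\Delta(\ell-2)}.
\]
After multiplication by $2^\ell$, the sum of these bounds over $\ell\ge3$ tends to zero. Finally, $0\le m\le1/\gamma$ pointwise, so $0\le R'\le\lambda\gamma^{-\Delta}\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bf}
S.~A. Bethuelsen and M.~P. Forsstr\"om.
Mixing for Poisson representable processes and consequences for the Ising model and the contact process.
arXiv:2501.14445, 2025.

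\bibitem{fcolor}
M.~P. Forsstr\"om.
Color representations of Ising models.
arXiv:2001.08407, 2020.

\bibitem{ftree}
M.~P. Forsstr\"om.
Poisson representations for tree-indexed Markov chains.
arXiv:2501.14428, 2025.

\bibitem{fgs}
M.~P. Forsstr\"om, N.~Gantert and J.~E. Steif.
Poisson representable processes.
\emph{Probab. Theory Related Fields}, 2025. doi:10.1007/s00440-025-01391-8; arXiv:2401.13412.

\bibitem{fv}
S.~Friedli and Y.~Velenik.
\emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}.
Cambridge University Press, 2017.

\bibitem{ss}
A.~D. Scott and A.~D. Sokal.
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{Proceedings of the 38th ACM Symposium on Theory of Computing} (2006), 140--149.

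\end{thebibliography}

\end{document}
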